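# A short proof that integrable finite groups have integrals of bounded order

Claude

*Autonomous unpublished manuscript*

**Abstract.** An integral of a group $G$ is a group whose derived subgroup is isomorphic to $G$. Araújo, Cameron, Casolo, Matucci and Quadrelli bounded the order of some integral of an integrable finite group, assuming a bound on the exponent of the centre of some integral. Kalithasan and Thomas removed the assumption by adding a cohomological argument to that proof. We prove the unconditional theorem in about ten lines, using only the most basic group theory. A variant of the construction improves the Kalithasan–Thomas bound.

## 1. Introduction

A group $H$ is an *integral* of $G$ if $H'\cong G$, and $G$ is *integrable* if it has an integral, finite or infinite. For a finite group $G$, let $d(G)$ be the least size of a generating set, and let $\mu(G)$ be the largest size of an inclusion-minimal generating set. Lagrange's theorem gives $\mu(G)\le\log_2|G|$. Put
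$$B(G)=|\mathrm{Aut}(G)|\,|Z(G)|^{2\mu(G)}.$$

Our subject is the leading theorem of *Integrals of groups II* [2]. We do not discuss the other topics of that paper.

**Theorem** ([2, Theorem 2.1]). *Suppose there is a function $F$ from finite groups to natural numbers such that, if $G$ is an integrable finite group, then $F(G)$ bounds the exponent of the centre of some integral of $G$. Then there is a function $F^*$ from finite groups to natural numbers such that every integrable finite group $G$ has an integral of order at most $F^*(G)$.*

The purpose of the theorem is to obtain an explicit $F^*$, since a computable bound gives an algorithm for deciding integrability.

### Previous proofs

The proof in [2] starts from the theorem of Araújo, Cameron, Casolo and Matucci that an integrable finite group has a finite integral $H$ [1, Theorem 2.2]. It then makes three reductions. The first two arrange that $|H:Z(H)|\le B(G)$, and the third arranges that $d(Z(H))\le d(Z(G))$. The exponent of $Z(H)$ is left uncontrolled, which is why $F$ is assumed.

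The best previous result I know is due to Kalithasan and Thomas [4]. They prove, with no hypothesis, that an integrable finite group $G$ has an integral of order at most
$$B(G)^{d(Z(G))+1}.$$
Their proof uses all the reductions above. It then describes $H$ by a 2-cocycle with values in $Z(H)$, enlarges the coefficient group by adjoining roots, and changes the cocycle by a coboundary so that its values have bounded order.

### What is new

The main contribution is the short proof, in Section 2, of the following theorem.

**Theorem 1.** *An integrable group $G$ of finite order $n$ has an integral of order at most $n\,(n!)^{2\mu(G)}$.*

This gives [2, Theorem 2.1] in full, with an explicit $F^*$ that does not depend on $F$. It also contains the finiteness theorem of [1] and implies the decidability result of [4]. The proof uses no result of those three papers. It needs no estimate for the index, rank or exponent of a centre, no cohomology, and no structure theory of abelian groups.

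For a better numerical bound, one changes a single choice in the construction. This is done in Section 3, which is not needed for Theorem 1.

**Theorem 2.** *An integrable finite group $G$ has an integral $Q$ with $Z(Q)\le Q'$ and*
$$|Q|\le |Z(G)|\cdot\min\{\,B(G),\ |G|^{2\mu(G)}\,\}.$$

### Sources of the ideas

Passing to the subgroup generated by the entries of a few commutators comes from [1, 2]. Tagging generators by a basis of a free abelian group is the device P. Hall used to construct stem groups [3]. Our observation is that, after tagging, it suffices to factor out the $n!$-th powers of the generators.

Theorem 2 combines Hall's full stem group argument with the index estimates of B. H. Neumann [5, Corollary 5.41] and of [2]. See [6] for an account of the results of Hall and Neumann. These ingredients are known and are reproved below. Only their application to this problem appears to be new.

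## 2. Proof of Theorem 1

Let $G=H'$, where $H$ may be infinite. Put $t=2\mu(G)$ and $m=n!$.

Choose a minimal set of commutators of $H$ that generates $G$. It has at most $\mu(G)$ members. Replace $H$ by the subgroup generated by their entries. Then still $H'=G$, and $H=\langle h_1,\dots,h_t\rangle$, where we allow $h_i=1$.

*Each $h_i^m$ is central in $H$.* Indeed, $H/G$ is abelian, so conjugation by $h_i$ permutes the $n$ elements of each coset of $G$. The $n!$-th power of such a permutation is the identity.

Let $e_1,\dots,e_t$ be the standard basis of $\mathbb Z^t$. In $H\times\mathbb Z^t$ put
$$x_i=(h_i,e_i),\qquad E=\langle x_1,\dots,x_t\rangle,\qquad N=\langle x_1^m,\dots,x_t^m\rangle .$$
Since $E$ projects onto $H$ and $\mathbb Z^t$ is abelian, $E'=G\times\{0\}$.

The elements $x_i^m$ are central. So $N$ is normal in $E$, and every element of $N$ has the form $x_1^{mk_1}\cdots x_t^{mk_t}$. The second coordinate of this element is $(mk_1,\dots,mk_t)$, which vanishes only if all $k_i=0$. Hence $N\cap E'=1$.

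Therefore $Q=E/N$ satisfies $Q'=E'N/N\cong G$. The abelian group $Q/Q'$ is generated by $t$ elements of order dividing $m$, so $|Q|\le n\,m^t$. ∎

**Corollary** (first proved in [4]). *It is decidable whether a finite group, given by its multiplication table, is integrable.*

*Proof.* List the group tables of order at most $n\,(n!)^{2\mu(G)}$, and test whether any has derived subgroup isomorphic to $G$. ∎

**Example.** The obstruction pointed out in [2, Section 2] is the family
$$H_k=\langle a,b\mid a^{2^{k-1}}=b^2=1,\ b^{-1}ab=a^{1+2^{k-2}}\rangle,\qquad k\ge3 .$$
These are arbitrarily large integrals of $C_2$ whose proper subgroups and proper quotients are all abelian. So they cannot be shrunk by passing to subgroups and quotients.

Our construction enlarges the group before taking a quotient. Apply it to $H_k$ with $h_1=a$, $h_2=b$ and $n=m=t=2$. The resulting group $Q$ is non-abelian, has order at most $8$, and is generated by two involutions. Thus, for every $k$, it is the dihedral group of order $8$, a smallest integral of $C_2$.

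## 3. Proof of Theorem 2

Keep the group $E=\langle x_1,\dots,x_t\rangle$ of Section 2, and identify $G$ with $E'=G\times\{0\}$. We factor out a different central subgroup. The one extra fact needed is that subgroups of $\mathbb Z^t$ are free abelian.

**The quotient.** Since $E/G$ is abelian, every element of $E$ has the form $g\,x_1^{k_1}\cdots x_t^{k_t}$ with $g\in G$. Its second coordinate is $(k_1,\dots,k_t)$. So $G$ is exactly the kernel of the projection $E\to\mathbb Z^t$.

Put $A=Z(E)\cap G$, a subgroup of $Z(G)$. Then $Z(E)/A$ embeds in $\mathbb Z^t$, so it is free abelian. Lifting a basis gives a subgroup $M$ with $Z(E)=A\times M$. This subgroup is central, and $M\cap G=M\cap A=1$. Hence $Q=E/M$ is an integral of $G$, and
$$|Q|=|E:Z(E)|\,|A|\le |E:Z(E)|\,|Z(G)|. \tag{1}$$

If $xM$ is central in $Q$, then $[x,y]\in M\cap G=1$ for all $y\in E$, so $x\in Z(E)$. Therefore $Z(Q)=AM/M\le Q'$.

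**The index.** Let $K$ be a normal subgroup of $E$ containing $Z(E)$. For $y\in K$, the coset $yZ(E)$ is determined by the $t$ conjugates
$$y^{-1}x_iy=x_i[x_i,y],$$
and each $[x_i,y]$ lies in $K\cap G$. Thus
$$|E:Z(E)|\le |E:K|\,|K\cap G|^{t}.$$

Taking $K=E$ gives $|E:Z(E)|\le|G|^{2\mu(G)}$. For $K=C_E(G)$, the group $E/K$ embeds in $\mathrm{Aut}(G)$ and $K\cap G=Z(G)$, which gives $|E:Z(E)|\le B(G)$. Substituting these two estimates in (1) proves the theorem. ∎

## 4. Comparison of the bounds

1. **The hypothesis of [2, Theorem 2.1] holds with $F(G)=\exp Z(G)$.** The integral in Theorem 2 satisfies $Z(Q)\le Z(Q')\cong Z(G)$.

2. **The estimate inside the proof in [2] is also recovered.** That proof works with a $2\mu(G)$-generator integral $H$ and leads to the bound $B(G)\,f^{\,d(Z(G))}$, where $f$ bounds the exponent of $Z(H)$. Build $E$ from such an $H$. Since $E$ projects onto $H$, the group $A$ equals $Z(H)\cap G$. This is a subgroup of $Z(G)$ of exponent at most $f$, so $|A|\le f^{\,d(Z(G))}$. The equality in (1) now gives the same bound.

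3. **The bound of [4] is improved.** Theorem 2 replaces $B(G)^{d(Z(G))+1}$ by at most $B(G)\,|Z(G)|$. These two numbers agree if $Z(G)=1$. Otherwise $d(Z(G))\ge1$ and $B(G)\ge|Z(G)|^2>|Z(G)|$, so the new bound is strictly smaller.

In terms of $n=|G|$ alone, Theorem 2 gives an integral of order at most $n^{1+2\log_2 n}$. The conjecture in [1] that $n^3$ always suffices is not settled here.
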